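\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}
\newcommand{\aff}[1]{\widehat{#1}}

\begin{document}
\title[The length of canonical forms]{The length of canonical forms and
non-identifiability of sums of powers and Gaussian mixtures}
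\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective variety $W$ of dimension $r$, in a vector space of dimension
$m(r+1)$, has a \emph{canonical form} of length $m$ if a general vector is a sum
of $m$ points of the cone over $W$ in exactly one way. We show that for $r\ge2$
canonical forms are short. For an arbitrary $W$, assume that the join of its
tangential variety with its $(m-2)$-th secant variety has the expected dimension.
Then $m\le r+5$, unless the tangential projection has a pencil structure like
that of a rational normal scroll. Plane quintics attain the bound. For a variety
that is invariant in an irreducible representation and satisfies a local
condition on third derivatives, we prove $m<34(r+1)^2$ with no assumption on
joins. This gives non-identifiability at the parameter count for sums of powers
of forms of any degree, and for Gaussian mixtures, centered or not, whenever the
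rank exceeds that bound. The proofs follow the action of the symmetric group on
the irreducible factors of Terracini's determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

How many components of a mixture can be recovered from a given list of moments?
If there are $N$ moments and each component has $D$ parameters, the answer is at
most $N/D$. For centered Gaussians, and more generally for sums of powers of
forms, Taveira Blomenhofer, Casarotti, Micha{\l}ek and Oneto \cite{BCMO} proved
generic identifiability for up to $N/D-D-1$ components, provided that $N/D$ is
larger than about $3D$. This paper is about the other end of that window, where
$m=N/D$ and the moment equations form a square system.

A unique solution of such a system is what the nineteenth century called a
canonical form. Sylvester found canonical forms for binary forms of odd degree
and for cubic surfaces, and Hilbert found one for plane quintics. Galuppi and
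Mella \cite{GM} proved that, in degree at least three, sums of powers of linear
forms admit no others. Canonical forms are believed to be rare for every kind of
additive decomposition. For instance, Hauenstein, Oeding, Ottaviani and Sommese
\cite{HOOS} conjecture that the only tensor formats with a canonical form are
$(n,n,2)$, $(5,4,3)$ and $(3,2,2,2)$.

Below the parameter count, there are theorems that deduce identifiability from
the dimension of a secant variety \cite{CM,MM}. We prove a counterpart at the
parameter count, which deduces \emph{non}-identifiability from the dimension of a
join.

\subsection{Statement of main results}

Let $V$ be a complex vector space of dimension $m(r+1)$, and let
$W\subseteq\P(V)$ be an irreducible variety of dimension $r$ with affine cone
$\aff W$. We say that $W$ has a \emph{canonical form of length $m$} if a general
vector of $V$ is a sum of $m$ elements of $\aff W$ in a unique way, up to order.

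The \emph{tangential join} $J_m(W)$ is the join of the tangential variety of $W$
with $m-2$ copies of $W$. It consists of the limits of sums in which two addends
collide, and it is expected to be a hypersurface. When it is, projecting $W$ to
$\P^r$ from the tangent spaces at general points $x_1,\dots,x_{m-1}$ blows up
each $x_i$ to a hypersurface $Y_i\subset\P^r$.

\begin{thm}\label{thm:main}
Let $W$ have dimension $r\ge 2$ and a canonical form of length $m\ge3$, and
assume that $J_m(W)$ is a hypersurface.
\begin{enumerate}
\item Either $m\le r+5$, or $Y_1,\dots,Y_{m-1}$ belong to a single pencil.
\item Let $X\to W$ be a resolution of singularities and $L$ the hyperplane class
on $X$. There is an effective divisor $M\neq0$ on $X$ such that the class
$K_X+(r+1)L-(m-1)M$ is effective.
\end{enumerate}
\end{thm}

Both alternatives in (1) occur. For plane quintics, $m=7=r+5$ and the $Y_i$ are
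the six conics through five out of six general points, which are not in a pencil.
Rational normal scrolls have canonical forms of arbitrary length \cite{CR}, and
for them the $Y_i$ are hyperplanes of a pencil.

\begin{cor}\label{cor:linear}
Under the assumptions of Theorem~\ref{thm:main}:
\begin{enumerate}[(a)]
\item for tensors of format $n_1\ge\dots\ge n_\ell\ge2$, we have
$m\le n_1+\dots+n_{\ell-1}-\ell+2$;
\item for sums of $d$-th powers of forms of degree $k$ in $n$ variables, we have
$m\le (d-1)\binom{n+k-1}{k}+1$.
\end{enumerate}
\end{cor}

Our second result needs no information on joins or secant varieties. Its
hypothesis of \emph{third-order nondegeneracy} (Definition~\ref{def:nondeg}) asks
that $3r+4$ derivatives of a parametrization be linearly independent at a single
point.

\begin{thm}\label{thm:invariant}
Let $V$ be an irreducible representation of a group $G$, and let
$W\subseteq\P(V)$ be an irreducible $G$-invariant variety of dimension $r\ge2$
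that is third-order nondegenerate. If $W$ has a canonical form of length $m$,
then
\[
m<34\,(r+1)^2 .
\]
\end{thm}

Some local hypothesis is necessary. Pairs of binary forms of the same degree give
invariant scroll surfaces with canonical forms of unbounded length.

\begin{cor}\label{cor:families}
In each of the following cases, let $N=\dim V$ and $D=\dim\aff W$. If
$N\ge34D^3$, then there is no canonical form.
\begin{enumerate}[(a)]
\item Sums of $d$-th powers of forms of degree $k$ in $n\ge3$ variables, with
$d\ge3$. Here $N=\binom{n+kd-1}{kd}$ and $D=\binom{n+k-1}{k}$.
\item Sums of moment forms of order $d\ge6$ of Gaussians on $\R^n$ with arbitrary
means, with $n\ge4$. Here $N=\binom{n+d-1}{d}$ and $D=n(n+3)/2$.
\item Tensors of format $(n_1,\dots,n_\ell)$, with $\ell\ge 3$ and all
$n_s\ge3$. Here $N=\prod n_s$ and $D=1+\sum(n_s-1)$.
\end{enumerate}
\end{cor}

For fixed degrees, the inequality holds for all large $n$ as soon as $d\ge4$ in
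(a), or $d\ge7$ in (b). For fixed $n$ and $k$ it holds for all large $d$.

\begin{cor}\label{cor:gauss}
Consider moments of order $2d$ of centered Gaussians (case (a) above with $k=2$),
or moments of order $d$ of arbitrary Gaussians (case (b)). Suppose that $N=mD$
with $m\ge34D^2$. Then the moment form of a general mixture of $m$ such Gaussians
has a second decomposition with $m$ addends over $\C$. Moreover, no rational
function of these moments returns the unordered set of weighted moment forms of
the components.
\end{cor}

We do not prove the conjecture of \cite{HOOS} in full. Remark~\ref{rem:final}
describes what is missing.

\subsection{Outline of this paper}
Section~\ref{sec:gauss} translates the moment problem into a decomposition
problem and deduces Corollary~\ref{cor:gauss}. Section~\ref{sec:prelim}
introduces Terracini's determinant and collects the known tools that we need.
Section~\ref{sec:proofs} proves the two theorems and then treats the examples. No
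step relies on a computer.

\subsection{Related work}
Casarotti and Mella \cite{CM} first derived identifiability in subgeneric rank
from non-defectivity, and Massarenti and Mella \cite{MM} removed most of their
numerical restrictions. For invariant varieties, Taveira Blomenhofer and
Casarotti \cite{BC}, building on {\AA}dlandsvik \cite{Ad} and Nenashev \cite{Ne},
proved non-defectivity up to rank $N/D-D$. None of these results applies at rank
$N/D$.

The study of that rank starts from the fact that a canonical form makes the
tangential projection birational, due to Mella \cite{Me} and to Ciliberto and
Russo \cite{CR}. Birationality was then ruled out family by family: by the
Noether--Fano inequality and by degenerations for Veronese varieties
\cite{Me,GM}, by the theory of surfaces for smooth linearly normal surfaces
\cite{CR}, and by degenerations for pairs of ternary forms \cite{AGMO,BG}. For
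balanced tensor formats, the evidence in \cite{HOOS} comes from numerical
computations in small cases. Dimensions of tangential joins have been studied for
their own sake, see for example \cite{Ba}.

We borrow three further ideas. Comparing the exceptional divisors of a birational
map and of its inverse as sets with a Galois action is familiar in birational
geometry over non-closed fields, see \cite{LSZ}. Collisions of double points were
used for interpolation problems in \cite{CiMi,GM,GO}. Lemma~\ref{lem:stationary}
is the stationarity argument of \cite{Ad,Ne,BC}.

\section{Sums of Powers and Mixtures of Gaussians}\label{sec:gauss}

\begin{notation*}
We write $R_j$ for the space of complex forms of degree $j$ in
$X_1,\dots,X_n$.
\end{notation*}

The moment generating series of a Gaussian on $\R^n$ is $\exp(l+q)$, where the
linear form $l$ is given by the mean and the quadratic form $q$ by half the
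covariance matrix. Its moments of order $d$ are, up to constants, the
coefficients of the \emph{moment form} $H_d(l,q)\in R_d$, the part of degree $d$
of that series. In the centered case, $H_{2d}(0,q)=q^d/d!$.

Let $\aff W$ be the closure of the set of moment forms with complex parameters,
where we impose $l=0$ in the centered case. It is irreducible and
$\mathrm{GL}_n$-invariant. It is a cone because $H_d(cl,c^2q)=c^dH_d(l,q)$. The
moment form of a mixture is the weighted sum of those of its components, so it is
a sum of $m$ elements of $\aff W$.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}, given
Corollary~\ref{cor:families}]
The source and the target of the sum map $\aff W^m/\mathfrak S_m\to V$ have the
same dimension. There is no canonical form, so a general point of the source is
not alone in its fiber. In particular, the map has no rational left inverse. For
any positive weights, the tuples coming from real means and positive definite
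covariances are Zariski dense in $\aff W^m$. Both claims follow.
\end{proof}

The second decomposition need not be real. The corollary concerns generic
identifiability over $\C$, which is the property established for smaller $m$ in
\cite{BCMO}.

\section{Preliminaries and notation on secant varieties}\label{sec:prelim}

\begin{notation*}
From now on $\dim W=r\ge2$, $D=r+1$ and $N=\dim V=mD$ with $m\ge3$. We fix a
resolution $X\to W$ with hyperplane class $L$, so that elements of $V^*$ give
sections of $L$. Locally, the map $X\to\P(V)$ lifts to a map $f$ with values in
$V$. Given local coordinates, $\partial_1,\dots,\partial_r$ are the partial
derivatives, and $\partial_w=\sum w_a\partial_a$ for $w\in\C^r$. We put
\[
T_x=\langle f(x),\partial_1f(x),\dots,\partial_rf(x)\rangle,\qquad
\partial_wT_x=\langle\partial_w\partial_1f(x),\dots,
\partial_w\partial_rf(x)\rangle .
\]
For general $x$, the space $T_x$ is the tangent space of $\aff W$. When working
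at general points, we take $f$ and the coordinates to be given by fixed rational
functions on $X$.
\end{notation*}

\begin{defi}
\emph{Terracini's determinant} $\Delta(x_1,\dots,x_m)$ is the determinant of the
$N$ vectors $f(x_i),\partial_af(x_i)$. It is a section of the line bundle on
$X^m$ whose class on each factor is $K_X+DL$.
\end{defi}

The divisor of $\Delta$ is invariant under $\mathfrak S_m$. By generic
smoothness, the sum map $\psi\colon\aff W^m\to V$ is dominant if and only if
$\Delta\ne0$. The cone over $J_m(W)$ is parametrized by
$\lambda_1f(x_1)+\partial_wf(x_1)+\sum_{i=2}^{m-1}\lambda_if(x_i)$. So, for the
same reason, $J_m(W)$ is a hypersurface if and only if
\begin{equation}\label{eq:join}
\dim\,(\partial_wT_{x_1}+T_{x_1}+\dots+T_{x_{m-1}})=N-1
\end{equation}
for general $x_1,\dots,x_{m-1}$ and $w$.

Assume that $\Delta\neq0$, and let $A=T_{x_1}+\dots+T_{x_{m-1}}$ for general
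$x_i$. The \emph{tangential projection} is the dominant map
$\tau\colon X\dashrightarrow\P(V/A)=\P^r$.

\begin{lemma}[\cite{Me,CR}]\label{lem:birational}
If $W$ has a canonical form, then $\tau$ is birational.
\end{lemma}

\begin{proof}
Let $p_i=f(x_i)$, and choose local parametrizations
$\gamma_i\colon(T_{x_i},0)\to(\aff W,p_i)$ whose differential is the identity.
For $v_i\in T_{x_i}$ and $y\in\aff W$, consider
\[
(v_1,\dots,v_{m-1},y)\longmapsto
y+\varepsilon^{-1}\textstyle\sum_i(\gamma_i(\varepsilon v_i)-p_i).
\]
This extends holomorphically to $\varepsilon=0$, where it becomes $y+\sum v_i$. A
general $q\in V$ has $\deg\tau$ preimages under the latter map, all of them
regular. They persist for small $\varepsilon$ and give $\deg\tau$ decompositions
of $\sum p_i+\varepsilon q$, distinguished by their small addend $\varepsilon y$.
At each of them $\psi$ is a local isomorphism, so all nearby vectors have at
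least $\deg\tau$ decompositions.
\end{proof}

Next we record what happens when two points collide. In local coordinates, let
$y=x+\varepsilon b$, $y'=x+\varepsilon b'$ and $w=b'-b$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
\partial_af(y')-\partial_af(y)
&=\varepsilon\,\partial_w\partial_af(x)+O(\varepsilon^2),\\
f(y')-f(y)-\tfrac{\varepsilon}{2}\big(\partial_wf(y')+\partial_wf(y)\big)
&=-\tfrac{\varepsilon^3}{12}\,\partial_w^3f(x)+O(\varepsilon^4).
\end{aligned}
\end{equation}

\begin{defi}
Let $\K$ be the function field of $X^{m-1}$. The \emph{collision form}
$\Theta\in\K[w_1,\dots,w_r]$ is the determinant of the $N$ vectors
\[
\partial_w^3f(x_1),\quad \partial_w\partial_af(x_1),\quad f(x_i),\quad
\partial_af(x_i)\qquad(1\le a\le r,\ 1\le i\le m-1).
\]
\end{defi}

The form $\Theta$ is homogeneous of degree $r+3$. If it is nonzero, then
\eqref{eq:join} holds. Column operations and \eqref{eq:taylor} show that
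\begin{equation}\label{eq:leading}
\Delta(x_1,\dots,x_{m-1},x_1+\varepsilon w)
=\pm\tfrac1{12}\,\varepsilon^{r+3}\,\Theta(w)+O(\varepsilon^{r+4}).
\end{equation}

The last two lemmas of this section are needed only for
Theorem~\ref{thm:invariant}.

\begin{lemma}[cf.\ \cite{Ad,Ne,BC}]\label{lem:stationary}
Let $V$ be an irreducible $G$-module of dimension $N$. Let $\mathcal E$ and
$\mathcal E'$ be irreducible $G$-stable families of subspaces of $V$, of
dimensions $\rho\ge1$ and $\rho'\ge1$.
\begin{enumerate}[(a)]
\item If a general member of $\mathcal E'$ meets the sum of $j$ general members
of $\mathcal E$ nontrivially, then $N\le(j+\rho'-1)\rho$.
\item If $j$ general members of $\mathcal E$ do not span $V$, then
$N>j\rho-\binom\rho2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j=\dim E'\cap(E_1+\dots+E_j)$ for general $E'\in\mathcal E'$ and
$E_i\in\mathcal E$. The vectors that lie in $E_1+\dots+E_j$ for a dense open set
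of tuples form a submodule $V_j$. If $a_j=\rho'$, then $V_j\ne0$. If
$a_{j+1}=a_j>0$, then $E'\cap(E_1+\dots+E_j)$ does not change when one $E_i$ is
replaced by another general member. It is therefore independent of all the $E_i$,
and again $V_j\ne0$. In both cases $V_j=V$, so $j$ general members span $V$.

Hence the nondecreasing sequence $(a_j)$ takes each value strictly between $0$
and $\rho'$ at most once, and $a_j=\rho'$ exactly when $j$ general members span
$V$. In (a) we get $a_{j+\rho'-1}=\rho'$, which gives the bound. In (b), take
$\mathcal E'=\mathcal E$. Then
$N>\sum_{i<j}(\rho-a_i)\ge j\rho-\binom\rho2$.
\end{proof}

\begin{lemma}[Rado \cite{Ra}]\label{lem:rado}
Let $U_1,\dots,U_p$ be subspaces of a vector space such that
$\dim\sum_{j\in I}U_j\ge|I|$ for all $I\subseteq\{1,\dots,p\}$. Then there are
linearly independent vectors $u_1\in U_1,\dots,u_p\in U_p$.
\end{lemma}

\section{Non-identifiability at the parameter count}\label{sec:proofs}

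\subsection{From non-defectivity to non-identifiability}\label{sec:factors}

The idea is that a birational tangential projection forces $\Delta$ to have a
factor that treats the points $x_i$ unequally. Since the divisor of $\Delta$ is
symmetric, $\Delta$ then has many factors, and there is little room for them.

Until the end of the proof of Theorem~\ref{thm:main}, we assume that $W$ has a
canonical form and that \eqref{eq:join} holds. We work over $\K$, so that
$x_1,\dots,x_{m-1}$ become rational points of $X_\K$. Prime divisors of $X_\K$
correspond to prime divisors of $X^m$ that dominate the product of the first
$m-1$ factors. The group $\mathfrak S_{m-1}$ permutes them. Writing $\ord_i$ for
the multiplicity at $x_i$, we have $\ord_{\sigma(i)}(\sigma P)=\ord_iP$.

Let $h=(h_0,\dots,h_r)$ be a basis of $A^\perp\subset V^*\otimes\K$. Then
$\tau=(h_0:\dots:h_r)$, and $\tau$ is birational by
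Lemma~\ref{lem:birational}. Completing $h$ to a basis of $V^*\otimes\K$ makes
Terracini's matrix block triangular. So, up to a factor in $\K^\times$,
\begin{equation}\label{eq:jacobian}
\Delta(x_1,\dots,x_{m-1},\cdot\,)=\det(h,\partial_1h,\dots,\partial_rh).
\end{equation}
Let $\mathcal R$ be the divisor of this section on $X_\K$. Outside $\mathcal R$,
the map $\tau$ is defined and \'etale.

Let $\tilde X\to X_\K$ be the blow-up of $x_1,\dots,x_{m-1}$, with exceptional
divisors $E_i$. Every $h_a$ vanishes to order at least two at $x_i$. The
quadratic terms give the map $w\mapsto\partial_w^2f(x_i)\bmod A$, whose
differential has generic rank $r$ by \eqref{eq:join} and symmetry. Thus $\tau$
maps $E_i$ onto an irreducible hypersurface $Y_i\subset\P^r_\K$. Let $F_i$ be its
reduced equation. By symmetry, all the $F_i$ have the same degree $\delta$. Put
\[
g_i=F_i(h_0,\dots,h_r)\in H^0(X_\K,\delta L).
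\]
This section is nonzero because $\tau$ is dominant. Its divisor does not depend
on the choices made, so $\sigma(\dv g_i)=\dv g_{\sigma(i)}$ for
$\sigma\in\mathfrak S_{m-1}$.

\begin{prop}\label{prop:key}
The hypersurfaces $Y_i$ are distinct, and:
\begin{enumerate}[(a)]
\item $\ord_ig_i=2\delta+1$, and $\ord_jg_i=2\delta$ for $j\ne i$;
\item every component of $\dv g_i$ is a component of $\mathcal R$;
\item $\ord_i\mathcal R=r+3$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the function fields of $\tilde X$ and $\P^r_\K$ through $\tau$. Suppose
that a prime divisor $P\subset\tilde X$ maps onto a hypersurface $Y$. Then the
local ring of $P$ dominates that of $Y$. Both are discrete valuation rings of the
same field, so they are equal. Consequently, $E_i$ is the only prime divisor of
$\tilde X$ that maps onto $Y_i$, and $\tau$ is an isomorphism at the generic
point of $E_i$. In particular, the $Y_i$ are distinct.

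(a) The term of degree $2\delta$ of $g_i$ at $x_j$ is $F_i$ evaluated on the
quadratic terms of $h$. For $j\neq i$ it is nonzero, because
$Y_j\not\subseteq Y_i$. For such $j$, the function $F_i/F_j$ is a uniformizer
along $Y_i$. Hence $g_i/g_j$ is one along $E_i$, and $\ord_ig_i=2\delta+1$.

(b) Let $P$ be a component of $\dv g_i$ that is not in $\mathcal R$. Then $\tau$
is \'etale at the generic point of $P$, and $h$ does not vanish there. So $\tau$
maps $P$ onto a hypersurface on which $F_i$ vanishes, that is, onto $Y_i$. As
$r\ge2$, the strict transform of $P$ is different from $E_i$. This is a
contradiction.

(c) Use coordinates $(t,tu_2,\dots,tu_r)$ centered at $x_i$, so that
$E_i=\{t=0\}$, and write $h=t^2\tilde h$. The coordinate change has Jacobian
$t^{r-1}$. Thus \eqref{eq:jacobian} equals
\[
t^{2(r+1)-(r-1)}\det(\tilde h,\partial_t\tilde h,\partial_{u_2}\tilde h,\dots,
\partial_{u_r}\tilde h).
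\]
The last determinant does not vanish along $E_i$, since $\tilde h$ does not
vanish there and $\tau$ is a local isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Suppose that $m\ge r+6$. By Proposition~\ref{prop:key}(c), at most
$r+3\le m-3$ components of $\mathcal R$ pass through $x_1$. They are permuted by
the alternating group of $\{2,\dots,m-1\}$. This group is simple, since
$m-2\ge6$, and its order exceeds $(m-3)!$. So it fixes each of these components.

The cycle $(2\,3\,4)$ takes $\dv g_2$ to $\dv g_3$. By
Proposition~\ref{prop:key}(b), the two divisors therefore have the same
multiplicity along every prime divisor through $x_1$. Hence $g_2/g_3$ is a unit
in the regular local ring of $x_1$. Let $c\in\K^\times$ be its value there. Then
$\ord_1(g_2-cg_3)>2\delta$, which means that $F_2-cF_3$ vanishes on $Y_1$. This
form is nonzero and has degree $\delta$, so it is proportional to $F_1$. Thus
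$F_1\in\langle F_2,F_3\rangle$, and by symmetry every $F_i$ lies in this pencil.

(2) We have $\ord_1g_1>\ord_2g_1$. So some component $P$ of $\dv g_1$, and hence
of $\mathcal R$, satisfies $\ord_1P>\ord_2P$. The vector $(\ord_iP)_i$ has length
$m-1$ and is not constant, so it has at least $m-1$ distinct permutations.
Therefore the $\mathfrak S_{m-1}$-orbit of $P$ contains at least $m-1$ components
of $\dv\Delta$.

The variety $X$ is rational by Lemma~\ref{lem:birational}, so
$\operatorname{Pic}(X^m)=\operatorname{Pic}(X)^m$. All members of the orbit then
have the same class $M$ on the last factor. Restricting to a general fiber of
$X^m\to X^{m-1}$ shows that $M$ is the class of a nonzero effective divisor, and
that $K_X+DL-(m-1)M$ is effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
On $X=\prod\P^{n_s-1}$, the class $K_X+DL$ has multidegree $(D-n_s)_s$, and $M$
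has positive degree in some factor. So $m-1\le D-n_\ell$, which is (a). On
$X=\P(R_k)$, the class $K_X+DL$ has degree $(d-1)D$, which gives (b).
\end{proof}

Proposition~\ref{prop:key} also gives a criterion in which the size of $m$ plays
no role.

\begin{thm}\label{thm:criterion}
If the collision form $\Theta$ is nonzero and irreducible in
$\K[w_1,\dots,w_r]$, then $W$ has no canonical form.
\end{thm}

\begin{proof}
Suppose that it has one. As $\Theta\ne0$, condition \eqref{eq:join} holds and
Proposition~\ref{prop:key} applies. By \eqref{eq:leading}, the leading form of
$\mathcal R$ at $x_1$ is $\Theta$, up to a scalar. Leading forms are
multiplicative, so exactly one component of $\mathcal R$ passes through $x_1$,
and it has multiplicity $r+3$ there. By Proposition~\ref{prop:key}(b), both
$\ord_1g_1=2\delta+1$ and $\ord_1g_2=2\delta$ are then multiples of $r+3$. This
is impossible.
\end{proof}

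\subsection{The collision form of an invariant variety}

We prove that $\Theta$ is irreducible by letting the points $x_2,\dots,x_{m-1}$
collide in groups of three. The limit of three tangent spaces remembers the shape
of the triangle, and the shape enters the determinant linearly.

For $x\in X$ and $u,v\in\C^r$, put
\begin{align*}
S(x;u,v)&=T_x+\partial_uT_x+\partial_vT_x
+\langle\partial_u^3f(x),\partial_v^3f(x)\rangle,\\
S^+(x;u,v)&=S(x;u,v)
+\langle\partial_u^2\partial_vf(x),\partial_u\partial_v^2f(x)\rangle .
\end{align*}
By the chain rule and the product rule, these spaces depend only on the tangent
vectors $u,v$ and not on the coordinates or the lift. The space $S^+$ depends
only on the plane $\langle u,v\rangle$. Since $\partial_u\partial_vf$ lies in
both $\partial_uT_x$ and $\partial_vT_x$, we have
$\dim S^+\le D+(2r-1)+4=3D+1$.

\begin{defi}\label{def:nondeg}
The variety $W$ is \emph{third-order nondegenerate} if $\dim S^+(x;u,v)=3D+1$ for
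one choice of $(x;u,v)$, and hence for a general one.
\end{defi}

In that case $\dim S(x;u,v)=3D-1$. In this subsection, $W$ is as in
Theorem~\ref{thm:invariant} and $m\ge34D^2$. Write
\[
m-2=3p+e,\qquad e\in\{0,1,2\}.
\]
Since $D\ge3$, we have $p\ge 11D^2$. Choose general points $x_1,\dots,x_{e+1}$
and general triples $(y_j;u_j,v_j)$ for $1\le j\le p$. Denote the spaces attached
to the triples by $S_j\subset S_j^+$. For indeterminates $t=(t_1,\dots,t_p)$, set
\[
s_j(t_j)=\partial_{u_j}^2\partial_{v_j}f(y_j)
+t_j\,\partial_{u_j}\partial_{v_j}^2f(y_j).
\]
Let $\Theta_0(w;t)$ be the determinant of the following $N$ vectors:
$\partial^3_wf(x_1)$ and the $\partial_w\partial_af(x_1)$; bases of
$T_{x_1},\dots,T_{x_{e+1}}$; bases of $S_1,\dots,S_p$; and
$s_1(t_1),\dots,s_p(t_p)$.

\begin{lemma}\label{lem:nonzero}
Let $\Pi=\langle u_0,v_0\rangle\subseteq\C^r$ be a general plane. For
\emph{every} nonzero $w\in\Pi$, the polynomial $\Theta_0(w;\cdot\,)$ is nonzero.
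\end{lemma}

\begin{proof}
The spaces $S$ and $S^+$ form irreducible $G$-stable families, so
Lemma~\ref{lem:stationary} applies to them. Let $S_0^+=S^+(x_1;u_0,v_0)$ and
$p'=p-D-1$. We begin with two claims.

\emph{The sum $B^+=S_0^++\sum_{i=2}^{e+1}T_{x_i}+\sum_{j=1}^pS_j$ is direct.}
Suppose not. Since $T\subset S\subset S^+$, a general $S^+$ then meets the sum of
$p+2$ general spaces $S$. Lemma~\ref{lem:stationary}(a) gives
\[
(3p+2)D\le N\le(p+2+3D)(3D-1).
\]
Thus $p\le9D^2+D-2$, a contradiction.

\emph{Any $p'$ of the spaces $S_1^+,\dots,S_p^+$ span $V$.} Otherwise,
Lemma~\ref{lem:stationary}(b) gives
\[
(3p+4)D\ge N>(p-D-1)(3D+1)-\tbinom{3D+1}{2}.
\]
Thus $p<(15D^2+19D+2)/2$. For $D\ge3$ this is at most $11D^2$, again a
contradiction.

Now fix a nonzero $w\in\Pi$. The $2D$ vectors
$f,\partial_af,\partial_w\partial_af,\partial_w^3f$ at $x_1$ are independent.
Indeed, after completing $w$ to a basis of $\Pi$, they are part of a list of
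$3D+1$ vectors spanning $S_0^+$. Let $B\subset B^+$ be obtained by replacing
$S_0^+$ with their span. By the first claim,
\[
\dim V/B=p,\qquad\dim V/B^+=p'.
\]

Let $U_j$ be the image of $S_j^+$ in $V/B$. We check Rado's condition for a set
$I\subseteq\{1,\dots,p\}$. If $|I|\ge p'$, then $\sum_{j\in I}U_j=V/B$ by the
second claim, and the condition holds. If $|I|\le p'$, pass to the further
quotient $V/B^+$, which does not depend on $w$. As the data are general, the
dimension of the image of $\sum_{j\in I}S_j^+$ in $V/B^+$ is a function
$\varphi(|I|)$ of $|I|$ alone. Dimensions of sums of subspaces are submodular, so
$\varphi$ is concave. Since $\varphi(0)=0$ and $\varphi(p')=p'$, we get
$\varphi(|I|)\ge|I|$.

By Lemma~\ref{lem:rado}, the determinant of $V/B$ is a nonzero multilinear form
on $\prod_jS_j^+/S_j$. The vectors $s_j(t_j)$, for $t_j\in\C$, span $S_j^+/S_j$.
Hence $\Theta_0(w;\cdot\,)\ne0$.
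\end{proof}

Let $\F$ be the function field of the space of data $x_1,\dots,x_{e+1}$ and
$(y_j;u_j,v_j)_{j\le p}$. We now regard $\Theta_0$ as an element of $\F[t,w]$,
defined up to a factor in $\F^\times$.

\begin{lemma}\label{lem:irreducible}
The form $\Theta_0$ is nonzero and irreducible in $\F(t)[w]$.
\end{lemma}

\begin{proof}
It is nonzero by Lemma~\ref{lem:nonzero}. Consider its irreducible factors in
$\F[t,w]$ that have positive degree in $w$. Counted with multiplicity, there are
between $1$ and $r+3$ of them, and they are homogeneous in $w$.

Each of them involves some $t_j$. Indeed, a nonconstant form in $w$ alone has a
nonzero root on every plane, which Lemma~\ref{lem:nonzero} excludes. Since
$\Theta_0$ has degree at most one in each $t_j$, the factors involve disjoint
sets of the variables $t_j$.

The group $\mathfrak S_p$ permutes the quadruples $(y_j,u_j,v_j,t_j)$ and
preserves $\Theta_0$ up to $\F^\times$. So these disjoint nonempty sets form an
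$\mathfrak S_p$-stable collection. Such a collection consists either of all $p$
singletons or of the whole set. The first case is impossible, because $p>r+3$.
Hence there is exactly one factor, and Gauss's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Suppose that $m\ge34D^2$. By Theorem~\ref{thm:criterion}, it is enough to show
that $\Theta$ is nonzero and irreducible over $\K$.

Keep $x_1,\dots,x_{e+1}$, and substitute for the $3p$ points
$x_{e+2},\dots,x_{m-1}$ the formal arcs
\[
y_j,\qquad y_j+\varepsilon u_j,\qquad y_j-\varepsilon t_jv_j
\qquad(1\le j\le p).
\]
The coordinates of these $m-1$ points are algebraically independent over $\C$. So
the substitution defines an embedding of fields
$\K\hookrightarrow\F(t)((\varepsilon))$.

The sides of the $j$-th triangle have directions $u_j$, $v_j$ and $u_j+t_jv_j$,
and
\[
\partial_{u_j+t_jv_j}^3f(y_j)\equiv3t_j\,s_j(t_j)\pmod{S_j}.
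\]
Apply \eqref{eq:taylor} to the three sides. It shows that the sum of the tangent
spaces at the three vertices contains $3D$ vectors, with entries in
$\F(t)[[\varepsilon]]$, that reduce modulo $\varepsilon$ to a basis of $S_j$
together with $s_j(t_j)$. The reductions are independent, so these vectors form a
basis of the sum. Changing to these bases, we obtain
\[
\Theta=c\,\big(\Theta_0+O(\varepsilon)\big)\qquad\text{for some }
c\in\F(t)((\varepsilon))^\times .
\]
In particular, $\Theta\ne0$. Suppose that $\Theta$ were a product of two forms of
positive degree over $\K$. Taking lowest terms in $\varepsilon$ would factor
$\Theta_0$ over $\F(t)$ into forms of the same degrees. This contradicts
Lemma~\ref{lem:irreducible}.
\end{proof}

\subsection{Powers of forms, Gaussians and tensors}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
In each case $V$ is irreducible under $\mathrm{GL}_n$ or
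$\prod\mathrm{GL}_{n_s}$, and $W$ is invariant. By Theorem~\ref{thm:invariant},
we only need to exhibit one space $S^+$ of dimension at least $3D+1$. By the
chain rule, $S^+$ may also be computed from a local parametrization $\phi$ of the
cone $\aff W$. It is then the span of the vectors $\partial_a\phi$,
$\partial_u\partial_a\phi$, $\partial_v\partial_a\phi$ and
$\partial_u^i\partial_v^{3-i}\phi$.

(a) Take $\phi(q)=q^d$ at $q=X_1^k$, with $u=X_2^k$ and $v=X_3^k$. Then
\[
S^+=q^{d-2}(qR_k+uR_k+vR_k)+q^{d-3}\langle u^3,u^2v,uv^2,v^3\rangle .
\]
The first summand has dimension $3D-3$, because the regular sequence $q,u,v$ has
only Koszul relations. The second adds $4$, because no nonzero cubic in $u,v$ is
divisible by $q$.

(b) Take $\phi(l,q)=H_d(l,q)$ at $l=X_1$, $q=X_2^2$, and abbreviate
$H_j=H_j(l,q)$. We have $jH_j=lH_{j-1}+2qH_{j-2}$ and
$H_j\equiv l^j/j!\bmod q$. By induction, consecutive $H_j$ are coprime. Hence the
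differential of $H_j$,
\[
\Phi_j\colon R_1\oplus R_2\to R_j,\qquad(a,b)\mapsto H_{j-1}a+H_{j-2}b,
\]
is injective for $j\ge4$. In particular, $D$ has the stated value. Let $u=X_3^2$
and $v=X_4^2$, as directions in $R_2$. Then
\[
S^+=\im\Phi_d+u\im\Phi_{d-2}+v\im\Phi_{d-2}
+H_{d-6}\langle u^3,u^2v,uv^2,v^3\rangle .
\]
The dimensions of the four summands add up to $3D+4$. Grade by the degree in
$X_3,X_4$. The first summand lives in degrees $0,1,2$, the next two in degrees
$2,3,4$, and the last in degree $6$. The part of degree $2$ of $\im\Phi_j$ is
$H_{j-2}\langle X_3^2,X_3X_4,X_4^2\rangle$. Comparing monomials in $X_3,X_4$, we
find at most two relations among the summands in degree $2$, none in degree $3$
and one in degree $4$. So $\dim S^+\ge3D+1$.

(c) Write $\C^{n_s}=\C e_s\oplus A_s$, and take $f=\bigotimes_s(e_s+z_s)$ with
$z_s\in A_s$, at $z=0$. Derivatives of order $j$ lie in the span of the tensors
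with exactly $j$ factors from the spaces $A_s$. We may therefore treat each order
separately. Choose $u=(u_s)$ and $v=(v_s)$ with $u_s,v_s$ independent for all
$s$. The four third derivatives have independent components in
$A_1\otimes A_2\otimes A_3$. A relation
$\partial_u\partial_\alpha f+\partial_v\partial_\beta f=0$ means that
\[
u_s\otimes\alpha_t+v_s\otimes\beta_t+\alpha_s\otimes u_t+\beta_s\otimes v_t=0
\qquad\text{for all }s\ne t .
\]
It follows that $(\alpha_s,\beta_s)^T=M_s(u_s,v_s)^T$ for $2\times2$ matrices
$M_s$, with $M_t+M_s^T=0$ for all $s\ne t$. As $\ell\ge3$, the $M_s$ are equal
and skew-symmetric. So there is only one relation up to scale, and
$\dim S^+=D+(2r-1)+4=3D+1$.
\end{proof}

\begin{remark}\label{rem:final}
\begin{enumerate}[(a)]
\item Sums of cubes and tensors of order three never satisfy $N\ge34D^3$. For
them, our bounds depend on the dimension of $J_m(W)$. For cubes of quadratics,
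$m=(n+2)(n+3)(n+4)(n+5)/360$, and Corollary~\ref{cor:linear}(b) excludes a
canonical form for every $n\ge13$ for which $J_m(W)$ is a hypersurface.
\item Corollary~\ref{cor:linear}(a) reduces the conjecture of \cite{HOOS} to the
rank condition \eqref{eq:join} for all formats with
$m>n_1+\dots+n_{\ell-1}-\ell+2$. We have not proved \eqref{eq:join} for all of
these formats. For the remaining formats, only Theorem~\ref{thm:criterion} is
available.
\item If $W$ and $X$ are defined over $\Q$, the arguments of
Section~\ref{sec:factors} work with $\Q(X^{m-1})$ in place of $\K$. To exclude a
canonical form in a given case, one may then choose rational points $x_i$ and
restrict $\Theta$ to a rational plane. It suffices that the resulting binary form
of degree $r+3$ be nonzero and irreducible over $\Q$. This is an exact
certificate, and it does not require finding a second decomposition.
\end{enumerate}
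\end{remark}

\end{document}
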